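# Cutoff and Sharp Mixing Time of Glauber Dynamics on Dense Triangle-Free Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the mixing time of the Glauber dynamics for $G(n,p)$ conditioned to be triangle-free, for every fixed $p\in(0,1)$. This includes the uniform distribution on triangle-free graphs. Jenssen, Perkins, Potukuchi and Simkin proved a lower bound of order $e^{\sqrt n}$. We show that the mixing time is $(1-p)^{-n/2}e^{-\Theta(\log^2n)}$, and we compute it up to a factor $1+o(1)$. Although the dynamics is metastable, it exhibits cutoff, with an explicit limit profile. The proof reduces the dynamics to a chain on bipartitions in which one vertex changes sides at a time. The main step is to show that no other triangle-free structure traps the dynamics for a comparable time.

## 1. Introduction and Main Result

*Notation.* The following conventions are in force throughout.

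- Graphs have vertex set $V=\{1,\dots,n\}$ and are identified with their edge sets. We write $N(v)$ for a neighborhood, $N(T):=\bigcup_{v\in T}N(v)$, and $\alpha(G)$ for the independence number.
- The constants $c,C>0$ depend only on $p$ and may change from line to line. We always take $n$ large.
- We write $a_n\simeq b_n$ when $a_n/b_n\to1$.
- The hitting time of a set $\mathcal A$ is $\mathcal H_{\mathcal A}$.

### 1.1. Random Triangle-Free Graphs

Fix $p\in(0,1)$ and put
$$\lambda:=\frac p{1-p},\qquad q:=1+\lambda=\frac1{1-p}.$$
Let $\Omega$ be the set of triangle-free graphs on $V$, with weights $w(G):=\lambda^{|G|}$. Then $\mu:=w/w(\Omega)$ is the law of $G(n,p)$ conditioned to be triangle-free. It is uniform when $p=\frac12$.

### 1.2. Glauber Dynamics and Mixing Time

Each pair of vertices carries an independent Poisson clock of rate one. When the clock rings, the edge is deleted with probability $1-p$. With probability $p$ it is added, unless this would create a triangle. The resulting chain $(G_t)_{t\ge0}$ is reversible with respect to $\mu$, and it makes $\binom n2$ updates per unit time on average. Let $\mathcal L$ be its generator and $P_t$ its semigroup, and set
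$$d_n(t):=\max_{G\in\Omega}d_{\rm TV}(P_t(G,\cdot),\mu),\qquad T^{\rm mix}_\delta:=\inf\{t:d_n(t)\le\delta\}.$$
The dynamics exhibits *cutoff* if $T^{\rm mix}_\delta\simeq T^{\rm mix}_{1-\delta}$ for all $\delta\in(0,1)$.

### 1.3. Main Result

Let $\ell=\ell_n>0$ and $\Theta_n$ be given by
$$\ell q^{\ell}=\frac{\lambda n}2,\qquad\Theta_n:=\sum_{s\in\mathbb Z+n/2}q^{-s^2}.$$
Thus $\ell\simeq\log_qn$, and $\Theta_n$ depends only on the parity of $n$. For $\vartheta\in\mathbb R$ and $\varphi:\mathbb Z^2\to\mathbb R$, consider the energy
$$\sum_{i,j\in\mathbb Z}q^{-(i-\vartheta)(j-\vartheta)}\Big[(\varphi(i,j)-\varphi(i-1,j))^2+(\varphi(i,j)-\varphi(i,j-1))^2\Big].\tag{1.1}$$
Let $\kappa(\vartheta)$ be its infimum over all $\varphi$ that agree with $\mathbf 1_{\{i>j\}}$ outside a finite set. The function $\kappa$ has period one, and it is bounded away from $0$ and $\infty$ (Section 5.1).

**Theorem 1.1.** *For every $p\in(0,1)$ there is a sequence*
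$$\tau_n\simeq\frac{\pi}{2\kappa(\ell)}\,\frac{\Theta_n}{\Theta_{n-1}}\,q^{\frac n2+\frac34-\ell^2}e^{-2\ell}\tag{1.2}$$
*such that, for every $\omega\in\mathbb R$,*
$$\lim_{n\to\infty}d_n\big(\tau_n(\log n+\omega)\big)=\Psi(\omega):=\frac12\,\mathbb E\Big|e^{-\theta^2/2}\cosh(\theta\xi)-1\Big|.$$
*Here $\theta:=e^{-\omega/2}$ and $\xi$ is a standard normal variable.*

**Corollary 1.2.** *For every $\delta\in(0,1)$ we have $T^{\rm mix}_\delta=\tau_n(\log n+O(1))$, so the dynamics exhibits cutoff. For the uniform distribution on triangle-free graphs,*
$$T^{\rm mix}_\delta=2^{\,n/2-(1+o(1))(\log_2n)^2}.$$

The exact definition of $\tau_n$ and the proofs of both statements are in Section 3.

### 1.4. History and Discussions

**Typical structure.** Erdős, Kleitman and Rothschild [EKR] proved that almost all triangle-free graphs are bipartite. Jenssen, Perkins and Potukuchi [JPP] describe $\mu$ at much lower densities through a bipartition with a discrete Gaussian imbalance and a set of defect edges. We use their language of defects.

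**Fast and slow mixing.** Jenssen, Perkins, Potukuchi and Simkin [JPPS, Theorems 1.1 and 1.2] proved that $O(n^2\log n)$ updates suffice when $p\le c/\sqrt n$ with $c<1/\sqrt2$, and that $\Omega(e^{\sqrt n})$ updates are needed when $p\ge C/\sqrt n$. Their lower bound comes from a bottleneck between bipartitions. For fixed $p$, we know of no earlier upper bound beyond the trivial $e^{O(n^2)}$. An upper bound must handle every initial state, such as a blow-up of $C_5$ or a sparse Ramsey graph, and the typical structure of $\mu$ says nothing about these.

**Metastability and cutoff.** We use capacities as in [BEGK], and Markov chain model reduction in the sense of [BL, LLM]. We also use the scheme of Kim and Lee [KL], which obtains a mixing time from recurrence, local mixing and model reduction. The reduction theorems in [BL, LLM, KL] concern a fixed number of wells, and the model in [KL] has no cutoff. Here there are exponentially many wells, and the reduction must stay accurate over $\Theta(n\log n)$ transitions. We therefore prove it directly.

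The reduced chain resembles the Bernoulli–Laplace urn, whose cutoff and profile were found in [DS] and [OS]. We analyze it by a truncated spectral expansion, a method from [T, NO].

**Idea of proof.** Suppose that a vertex has $a$ neighbors on one side of a bipartition and $b$ on the other. The $ab$ pairs between these neighbors must be absent, so such states have relative weight about $\binom{n/2}a\binom{n/2}b\lambda^{a+b}q^{-ab}$. This weight has a saddle near $(\ell,\ell)$, which is the origin of (1.1) and (1.2). Equilibrium is reached after about $\frac14n\log n$ changes of side.

To exclude other traps, we distinguish two cases.

- If a graph has many independent sets, then either some vertex gains weight cheaply by resampling its neighborhood, or the graph is bipartite. The proof uses small fingerprints in the manner of Kleitman and Winston [KW].
- If it has few independent sets, we gain weight by resampling a small set of vertices in two rounds. This is a weighted form of Zykov's symmetrization [Z]. The set is found by taking successive unions in a disjointness graph, a device from [AF, HMST].

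**Organization.** Section 2 gives a criterion for excluding traps. Section 3 states four theorems on the metastable behavior and deduces Theorem 1.1. Sections 4–7 prove these four theorems.

## 2. General Strategy for Excluding Traps

The first two lemmas apply to the dynamics on $\Omega$ and to its restriction to any subset, meaning that jumps out of the subset are suppressed. On the state space in question, put
$$\mathcal D(f):=(1-p)\sum_G\sum_{e\in G}w(G)\big(f(G)-f(G-e)\big)^2,\qquad\|f\|_{\mathcal A}^2:=\sum_{G\in\mathcal A}w(G)f(G)^2.$$
In the first sum, both $G$ and $G-e$ belong to the state space. We omit $\mathcal A$ when it is the whole space.

**Lemma 2.1.** *If $\|f\|^2\le R\,\mathcal D(f)$ whenever $f$ vanishes on $\mathcal B$, then $\mathbb P_G[\mathcal H_{\mathcal B}>n^3R]\le e^{-n^2}$ for every $G$.*

*Proof.* The semigroup killed on $\mathcal B$ has $L^2(w)$-norm at most $e^{-t/R}$, and $w(\Omega)/w(G)\le e^{Cn^2}$. ∎

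We call $\mathcal A$ *$(\gamma,R)$-unstable* if $\|f\|^2_{\mathcal A}\le\gamma\|f\|^2+R\,\mathcal D(f)$ for all $f$. Both parameters add under unions.

Instability will be proved with random paths, as in [S]. A *move* from a finite measure $m$ assigns to each $G$ in its support a random path that starts at $G$ and has at most $n^3$ edge flips. Its *output* $m'$ is the image of $m$ under the endpoint of the path. Its *load* is
$$\max_H\frac1{w(H)}\sum_Gm(G)\,\mathbb P[\text{the path from }G\text{ visits }H].$$
The load of a concatenation of moves is at most the sum of their loads.

**Lemma 2.2.** *If a move from $w\mathbf 1_{\mathcal A}$ has load at most $K$ and output $m'$, then*
$$\|f\|^2_{\mathcal A}\le2\sum_Hm'(H)f(H)^2+Cn^3K\,\mathcal D(f).$$
*In particular, $\mathcal A$ is $(2\gamma,Cn^3K)$-unstable if $m'\le\gamma w$.*

*Proof.* Erase the loops of each path. If the path from $G$ ends at $H$, then $f(G)^2$ is at most $2f(H)^2$ plus $2n^3$ times the sum of the squared increments of $f$ along the path. The paths that flip between $H'$ and $H'-e$ have total mass at most $Kw(H')$. ∎

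For $U\subset V$, let
$$Z_G(U):=\sum_{I\subset U\text{ independent in }G}\lambda^{|I|},\qquad Z(G):=Z_G(V).$$
The *hard-core measure* on $U$ gives the independent set $I$ probability $\lambda^{|I|}/Z_G(U)$. To *resample $v$ in $U$*, delete the edges at $v$ one by one, draw $I$ from this measure, and join $v$ to the vertices of $I$ one by one.

**Lemma 2.3.** *Fix $v$ and a measure $m\le Kw$. For each $H$ of the form $G-v$ with $m(G)>0$, suppose we are given a set $U_H\subset V\setminus\{v\}$ and a family $\mathcal F_H$ closed under taking subsets. Assume that $N_G(v)\in\mathcal F_{G-v}$ whenever $m(G)>0$, and put $W_H:=\sum_{J\in\mathcal F_H}\lambda^{|J|}$. Then resampling $v$ in $U_{G-v}$ has load at most $2K\max_HW_H$, and*
$$m'\le K\max_H\frac{W_H}{Z_H(U_H)}\;w.$$

*Proof.* Consider the graph obtained from $H$ by joining $v$ to $J$. The mass that visits it during deletion is at most
$$Kw(H)\sum_{J\subset J'\in\mathcal F_H}\lambda^{|J'|}\le Kw(H)\lambda^{|J|}W_H.$$
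In particular, mass at most $Kw(H)W_H$ arrives at $J=\varnothing$. The new neighborhood contains $J$ with probability at most $\lambda^{|J|}$, and equals $J$ with probability at most $\lambda^{|J|}/Z_H(U_H)$. ∎

We record some elementary bounds. Put $u(k):=\log(eqn/k)$ and $h(k):=k\,u(k)$, with $h(0):=0$. The function $h$ increases on $[0,n]$, and
$$\sum_{j\le k}\binom nj\lambda^j\le e^{h(k)},\qquad h(k)\le C\sqrt{kn}.\tag{2.1}$$
For triangle-free $G$ we have
$$Z(G-v)\le Z(G)\le qZ(G-v),\qquad Z(G)\ge q^{\alpha(G)}\ge q^{\sqrt n-1}.\tag{2.2}$$

## 3. Description of Metastability

**Metastable wells.** For an unordered bipartition $\sigma=\{X,Y\}$ of $V$, let $s(\sigma):=\frac12\big||X|-|Y|\big|$. An edge inside $X$ or inside $Y$ is a *defect*. Let $\Omega_\sigma$ be the set of graphs without defects. Then $w(\Omega_\sigma)=q^{n^2/4-s(\sigma)^2}$, and $\mu(\cdot\mid\Omega_\sigma)$ is the law of the binomial bipartite graph $G(X,Y,p)$.

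A graph without defects, on $V$ or on $V$ minus one vertex, is *rigid* if any two vertices on the same side have at least $p^2n/4$ common neighbors. If $|X|,|Y|\ge n/3$, then $G(X,Y,p)$ is rigid with probability at least $1-e^{-cn}$.

For $s(\sigma)\le n/10$, the *well* $\mathcal E_\sigma$ is the set of rigid graphs in $\Omega_\sigma$. These graphs are connected, and remain connected when a vertex is removed. In particular, the wells are disjoint. Set
$$\mu_\sigma:=\mu(\cdot\mid\mathcal E_\sigma),\qquad S:=\lceil n^{3/10}\rceil,\qquad\mathcal E:=\bigcup_{s(\sigma)\le n/10}\mathcal E_\sigma,\qquad\mathcal E^{\rm bal}:=\bigcup_{s(\sigma)\le S}\mathcal E_\sigma.$$

**Reduced Markov chain.** Let $\mathfrak S:=\{\sigma:s(\sigma)\le2S\}$. Given $\sigma\in\mathfrak S$ and $v\in V$, write
$$\sigma=\{X\cup\{v\},Y\},\qquad\sigma^v:=\{X,Y\cup\{v\}\},\qquad x:=|X|,\quad y:=|Y|,\tag{3.1}$$
where $x+y=n-1$. Let $\Omega_{\sigma,v}$ be the set of graphs in $\Omega$ all of whose defects contain $v$. Using the Dirichlet form of the chain restricted to $\Omega_{\sigma,v}$, define
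$$\mathcal C(x,y):=q^{-xy}\min\{\mathcal D(f):f=0\text{ on }\mathcal E_\sigma,\ f=1\text{ on }\mathcal E_{\sigma^v}\},\qquad r(\sigma,\sigma^v):=\mathcal C(x,y)\,q^{-y}.$$
All other rates $r(\sigma,\sigma')$ are zero. Let $(\mathfrak X_t)$ be the chain on $\mathfrak S$ with these rates. Since $\mathcal C$ is symmetric, this chain is reversible with respect to $\pi_n(\sigma)\propto q^{-s(\sigma)^2}$. We define
$$\rho:=\sum_{\sigma,\sigma'\in\mathfrak S}\pi_n(\sigma)r(\sigma,\sigma'),\qquad\tau_n:=\frac n{4\rho}.$$

**Theorem 3.1 (Recurrence).** *There is a time $\varrho$ with $n\le\varrho\le q^{n/2}e^{-cn}$ such that, for every $G\in\Omega$,*
$$\mathbb P_G[\mathcal H_{\mathcal E}>\varrho]\le e^{-n^2},\qquad\mathbb P_G[\mathcal H_{\mathcal E^{\rm bal}}>n^8q^{n/2-S}]\le e^{-n^2}.$$

**Theorem 3.2 (Capacity).** *Uniformly over $\sigma\in\mathfrak S$ and $v\in V$,*
$$\mathcal C(x,y)\simeq\kappa(\ell)\,\mathcal C_*,\qquad\text{where}\quad\mathcal C_*:=\frac{e^{2\ell}q^{\ell^2-1}}{2\pi}.$$

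**Theorem 3.3 (Model reduction).** *Uniformly over $s(\sigma)\le S$, $G\in\mathcal E_\sigma$ and $t\in[n,q^{n/2}]$,*
$$d_{\rm TV}\Big(P_t(G,\cdot),\ \sum_{\sigma'\in\mathfrak S}\mathbb P_\sigma[\mathfrak X_t=\sigma']\,\mu_{\sigma'}\Big)\to0.$$

**Theorem 3.4 (Profile of the reduced chain).** *The sequence $\tau_n$ satisfies (1.2). If $s(\sigma_n)\le S$ and $t=\tau_n(\log n+\omega+o(1))$, then*
$$d_{\rm TV}\big(\mathbb P_{\sigma_n}[\mathfrak X_t\in\cdot\,],\pi_n\big)\to\Psi(\omega).$$

*Proof of Theorem 1.1.* Let $\bar\mu:=\sum_\sigma\pi_n(\sigma)\mu_\sigma$ and $t=\tau_n(\log n+\omega+o(1))$. By (1.2), $t\le q^{n/2}$. The measures $\mu_\sigma$ have disjoint supports, so Theorems 3.3 and 3.4 give
$$d_{\rm TV}(P_t(G,\cdot),\bar\mu)\to\Psi(\omega)\qquad\text{uniformly over }G\in\mathcal E^{\rm bal}.$$
Also $n^8q^{n/2-S}=o(\tau_n)$. Theorem 3.1, the strong Markov property at $\mathcal H_{\mathcal E^{\rm bal}}$ and convexity of the distance then yield
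$$\max_{G\in\Omega}d_{\rm TV}(P_t(G,\cdot),\bar\mu)\to\Psi(\omega).$$
Averaging over $G\sim\mu$ shows that $\limsup d_{\rm TV}(\mu,\bar\mu)\le\Psi(\omega)$ for every $\omega$. Since $\Psi(\infty)=0$, we may replace $\bar\mu$ by $\mu$. ∎

*Proof of Corollary 1.2.* The function $d_n$ is nonincreasing, $\Psi(-\infty)=1$ and $\Psi(\infty)=0$. For the last statement, take $q=2$ in (1.2). ∎

## 4. Proof of Theorem 3.1

Let $\varepsilon\in(0,1/30)$ be a constant, to be fixed in Lemma 4.2, and put
$$z_*:=q^{(1/2-\varepsilon)n},\qquad R_*:=q^{(1/2-\varepsilon/2)n}.$$

### 4.1. Light Vertices

A vertex $v$ is *light* in $G$ if one of the following holds.

1. We have $e^{h(|N(v)|)}\le Z(G)^{1/3}$.
2. We have $Z(G)>z_*$ and
$$q^{|U|}e^{h(|N(v)\setminus U|)}\le q^{(1/2-2\varepsilon)n}\tag{4.1}$$
for a set $U$ of the form $V\setminus(N(T')\cup\{v\})$ or $N(T)\setminus(N(T')\cup\{v\})$. Here $T,T'\subset V\setminus\{v\}$ have at most $2\sqrt n$ elements each.

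**Lemma 4.1.** *The graphs with a light vertex form an $(o(1),R_*)$-unstable set.*

*Proof.* Fix $v$, resample it in $V\setminus\{v\}$, and apply Lemmas 2.2 and 2.3.

In case 1, take $\mathcal F_H:=\{J:e^{h(|J|)}\le(qZ(H))^{1/3}\}$. By (2.1) and (2.2), $W_H\le q^{n/3}$ and $W_H/Z(H)\le e^{-c\sqrt n}$.

In case 2, fix also $T$, $T'$ and the form of $U$. There are $e^{o(n)}$ choices, and for each of them $U$ is a function of $H=G-v$. Let $\mathcal F_H$ consist of the sets that satisfy (4.1) in place of $N(v)$. Then $W_H\le q^{(1/2-2\varepsilon)n}$ and $W_H/Z(H)\le q^{1-\varepsilon n}$.

Summing over all choices completes the proof. ∎

If no vertex is light, then by (2.1) every degree is at least $c(\log Z(G))^2/n$. Hence there is $c_1>0$, independent of $\varepsilon$, such that every vertex $v$ of such a graph satisfies
$$|N(v)|\ge c_1\alpha(G)^2/n,\qquad\text{and}\qquad|N(v)|\ge c_1n\ \text{ if }Z(G)>z_*.\tag{4.2}$$

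### 4.2. Graphs with Many Independent Sets

Let $\mathcal A_+$ be the set of graphs with $Z(G)>z_*$ and no light vertex.

**Lemma 4.2.** *If $\varepsilon$ is small enough, every $G\in\mathcal A_+$ lies in some $\Omega_\sigma$ with $s(\sigma)\le n/10$.*

*Proof.* The constants in this proof do not depend on $\varepsilon$. Fix a vertex $v$ and a set $O$ of at most $2/c_1$ vertices. Start from $T=\varnothing$. As long as some vertex of $N(v)\setminus O$ has more than $\sqrt n$ neighbors outside $N(T)$, add it to $T$. The procedure stops with $|T|\le\sqrt n$. The set $U:=N(T)$ is disjoint from $N(v)$.

By (4.2), there is a vertex in $N(v)\setminus(O\cup T)$. It has at most $\sqrt n$ neighbors outside $U$ and is not light. Therefore
$$|U|\ge(\tfrac12-3\varepsilon)n.\tag{4.3}$$
For any $v'\in N(v)$, the set $N(v)$ avoids $N(T\cup\{v'\})=U\cup N(v')$. Since $v$ is not light, this union has at most $(\frac12+2\varepsilon)n$ elements. Therefore
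$$|U|\le(\tfrac12+2\varepsilon)n,\qquad|N(v')\setminus U|\le5\varepsilon n.\tag{4.4}$$

Suppose that $G$ has an odd cycle, and let $v_1,\dots,v_k$ be a shortest one. In a triangle-free graph, every vertex has at most two neighbors on such a cycle. Hence $k\le2/c_1$ by (4.2). Take $O:=\{v_1,\dots,v_k\}$, and let $U_i$ be the set constructed from $v_i$, with indices modulo $k$.

By (4.4), $v_{i+1}$ has at most $5\varepsilon n$ neighbors outside $U_i\setminus U_{i+1}$. It is not light, so (2.1) gives $|U_i\setminus U_{i+1}|\ge(\frac12-C\sqrt\varepsilon)n$. With (4.3) and (4.4), this implies
$$|U_i\triangle U_{i+1}|\ge(1-C\sqrt\varepsilon)n.$$
For small $\varepsilon$, some vertex lies in all $k$ of these symmetric differences. This is impossible because $k$ is odd.

So $G$ is bipartite. The set $U$ lies on the same side as $v$, and (4.3) shows that both sides have at least $2n/5$ vertices. ∎

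From now on, $\varepsilon$ is fixed.

**Lemma 4.3.** *For all $f$, we have $\|f\|^2_{\mathcal A_+}\le4\|f\|^2_{\mathcal E}+Cn^5\mathcal D(f)$.*

*Proof.* For $G\in\mathcal A_+$, choose $\sigma=\{X,Y\}$ by Lemma 4.2, with $1\in X$. Let $X_0$ consist of the first $\lfloor c_1n/2\rfloor$ vertices of $X$. Draw $G'$ from $G(X,Y,p)$, conditioned on $G'$ being rigid and $G'[X_0\cup Y]$ being connected. This event has probability at least $\frac12$. Transform $G$ into $G'$ by updating the pairs of $X\times Y$ in lexicographic order.

Without the conditioning, each update would preserve $w\mathbf 1_{\Omega_\sigma}$. Hence each $\sigma$ contributes load at most $2n^2$ and output at most $2w\mathbf 1_{\mathcal E_\sigma}$.

Every intermediate graph contains $G-X_0$, which has minimum degree at least $c_1n/2$, or it contains $G'[X_0\cup Y]$. Moreover, all but at most one vertex of $X$ has a neighbor in $Y$. So this graph has $O(1)$ components and lies in $O(1)$ of the sets $\Omega_\sigma$. The total load is thus $O(n^2)$, and Lemma 2.2 applies. ∎

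### 4.3. Graphs with Few Independent Sets

Let $\delta(G)$ be the probability that two independent hard-core samples on $G$ are disjoint.

**Lemma 4.4.** *There is $c_2>0$ for which the following set is $(\frac14,R_*)$-unstable: the graphs with no light vertex, $Z(G)\le z_*$ and $\delta(G)<c_2(\alpha(G)/n)^3$.*

*Proof.* Fix a pair $vv'$ and $j\ge0$. Let $\mathcal A_{vv',j}$ be the set of graphs that contain $vv'$ and satisfy $Z(G)\le z_*$ and $\delta(G)\le c_28^{-j}$. Delete $vv'$, and then resample $v$ and $v'$, in turn, in $V\setminus\{v,v'\}$.

Write $H:=G-v-v'$. Lemma 2.3, with the family of all independent sets of $H$, bounds the load by $Cz_*$. Adjacent vertices have disjoint neighborhoods, so the graphs that give rise to $H$ have total weight at most $\lambda w(H)\delta(H)Z(H)^2$. Since $\delta(H)Z(H)^2\le\delta(G)Z(G)^2$, (2.2) gives $\delta(H)\le q^4c_28^{-j}$. The output is therefore at most $\lambda q^4c_28^{-j}w$, and $\mathcal A_{vv',j}$ is $(Cc_28^{-j},Cn^3z_*)$-unstable.

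Consider a graph as in the statement with $\alpha(G)/n\in(2^{-j-1},2^{-j}]$. By (4.2), it belongs to $\mathcal A_{vv',j}$ for at least $c_1n^24^{-j}/8$ pairs $vv'$. Averaging over the pairs shows that these graphs form a $(Cc_22^{-j},Cn^5z_*)$-unstable set. Now sum over $j\le\log_2n$ and take $c_2$ small. ∎

For $\eta>0$, call $G$ *$\eta$-splittable* if $Z(G)\le z_*$ and there are positive integers $a,L$ and disjoint sets $X,U,U'\subset V$ such that
$$b:=\lceil L\log^2n\rceil\le a,\qquad aL\le\eta n,\qquad|X|=a+b,\tag{4.5}$$
$$Z_G(U')\ge e^{-L}Z(G),\qquad Z_G(U)\ge q^{-(1-\varepsilon)a}Z(G).\tag{4.6}$$

**Lemma 4.5.** *For small enough $\eta$, the $\eta$-splittable graphs form an $(o(1),R_*)$-unstable set.*

*Proof.* Fix $a,L,X$ satisfying (4.5), and a power of two $z\in[1,z_*]$. Consider the graphs with $Z(G)\le2z$ for which some disjoint $U,U'\subset V\setminus X$ satisfy (4.6) with $z$ in place of $Z(G)$. These classes cover the splittable graphs. The existence of $U,U'$ depends only on $G-X$, so we choose them as functions of $G-X$.

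Split $X=A\cup B$ with $|A|=a$. First resample the vertices of $A$ in $U'$, one after another. Then resample the vertices of $B$ in $U\cup A$. The graph $G-X$ never changes.

A vertex that is about to be resampled has neighbors only among vertices not yet resampled, and these induce the same graph as in $G$. So Lemma 2.3 applies at every step with $W_H\le2z$. Each step of the first round multiplies the density bound by at most $2e^L$.

After the first round, $A$ is independent and has no edges to $U$. The partition function of $U\cup A$ is then $q^aZ_G(U)\ge q^{\varepsilon a}z$. Each step of the second round therefore multiplies the density bound by at most $2q^{-\varepsilon a}\le1$.

It follows that the load is at most $4nz_*(2e^L)^a\le4nz_*e^{2\eta n}$, and that the output is at most
$$(2e^L)^a(2q^{-\varepsilon a})^b\,w\le e^{-ca\log^2n}\,w.$$
For given $a$, there are at most $Cn^{2a+2}$ classes, so the first instability parameters sum to $o(1)$. The total number of classes is at most $Cn^3\sum_{j\le2\eta n}\binom nj$. For small $\eta$, the second parameters thus sum to at most $R_*$. ∎

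**Lemma 4.6.** *Fix $\eta>0$. For large $n$, every $G$ with $Z(G)\le z_*$ and $\delta(G)\ge c_2(\alpha(G)/n)^3$ is $\eta$-splittable.*

*Proof.* Write $\delta=\delta(G)$ and $\alpha=\alpha(G)$, and let $\nu$ be the hard-core measure on $G$. Put $\Lambda:=\log(4/\delta)$, so that $\Lambda\le Cu(\alpha)=O(\log n)$.

*Step 1: a chain of sets.* Let $\mathcal B_0$ be the family of independent sets $J$ with $\nu\{I:I\cap J=\varnothing\}\ge\delta/2$. Then $\nu(\mathcal B_0)\ge\delta/2$. Let $U_0:=\varnothing$.

Given $U_k$ and $\mathcal B_k\subset\mathcal B_0$, let $\mathcal I_k$ be the family of independent sets $I$ with
$$\nu\{J\in\mathcal B_k:J\cap I=\varnothing\}\ge\tfrac\delta4\,\nu(\mathcal B_k).$$
By averaging, $\nu(\mathcal I_k)\ge\delta/4$. Choose $I_k\in\mathcal I_k$ to maximize $m_k:=|I_k\setminus U_k|$, and set
$$U_{k+1}:=U_k\cup I_k,\qquad\mathcal B_{k+1}:=\{J\in\mathcal B_k:J\cap I_k=\varnothing\}.$$
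Members of $\mathcal B_k$ avoid $U_k$, and members of $\mathcal I_k$ have at most $m_k$ elements outside $U_k$. By (2.1),
$$Z_G(V\setminus U_k)\ge e^{-(k+1)\Lambda}Z(G),\qquad Z_G(U_k)\ge e^{-\Lambda-h(m_k)}Z(G).\tag{4.7}$$
Note also that $m_k\le\alpha$ and $\sum_km_k\le n$.

*Step 2: suppose that $m_k\le\log^7n$ for some $k\le\log^3n$.* Take $L:=\lceil\log^9n\rceil$ and $a:=\lceil\sqrt n\rceil$. By (4.7), both $U_k$ and its complement have partition function at least $e^{-L}Z(G)$. Name them $U_+$ and $U'$, so that $|U_+|\ge n/2$.

Recall that $\log Z_G(U)$ is the maximum of $\mathrm{Ent}(I)+\mathbb E|I|\log\lambda$ over random independent sets $I\subset U$, where $\mathrm{Ent}$ is Shannon entropy. Let $I$ be the maximizer for $U_+$. Han's inequality [H] says that the average of $\mathrm{Ent}(I\cap U)$, over all $U\subset U_+$ of a given size, is at least $\frac{|U|}{|U_+|}\mathrm{Ent}(I)$. Hence some $X\subset U_+$ of size $a+b$ satisfies
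$$Z_G(U_+\setminus X)\ge Z_G(U_+)^{1-|X|/|U_+|}\ge e^{-L}q^{-(1-2\varepsilon)(a+b)}Z(G).$$
The last inequality uses $Z_G(U_+)\le z_*$. Since $L+b=o(a)$, (4.5) and (4.6) hold with $U:=U_+\setminus X$.

*Step 3: suppose that $m_k>\log^7n$ for all $k\le\log^3n$.* For an index $k$, put
$$k':=k+\lceil20\,u(m_k)/\log q\rceil.$$
Start from a bounded index $k=k_0$, chosen below. If some $j\in[k,k')$ has $m_j<m_k/2$, replace $k$ by $j$ and repeat. After $i$ replacements, $u(m_k)\ge1+i\log2$, and hence $k'\le k_0+Cu(m_k)^2$. Inductively, all the indices are $O(\log^2n)$, and the procedure stops.

At the final index $k$, write $u:=u(m_k)$, so that $u\ge u(m_{k_0})$. We have $|U_{k'}\setminus U_k|\ge10\,h(m_k)/\log q$. Take
$$a:=\lceil4h(m_k)/\log q\rceil,\qquad L:=\lceil(k'+1)\Lambda\rceil,\qquad U:=U_k,\qquad U':=V\setminus U_{k'}.$$
Then $b=O(\log^5n)\le a$, and we can choose $X\subset U_{k'}\setminus U_k$ of size $a+b$. Since $\Lambda\le h(m_k)$, (4.7) gives (4.6). Finally,
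$$aL/n\le C\Lambda\,(k_0+u^2)\,u\,e^{-u}.\tag{4.8}$$
It remains to choose $k_0$ so that the right side is at most $\eta$.

If $\alpha\le\gamma_0n$, take $k_0=0$. Then $u\ge u(\alpha)\ge\log(1/\gamma_0)$, and the right side of (4.8) is at most $Cu^4e^{-u}$. Fix $\gamma_0$ small enough that this is at most $\eta$.

If $\alpha>\gamma_0n$, then $\Lambda$ is bounded in terms of $\gamma_0$. Let $\chi>0$ be small. Since $\sum m_k\le n$ and $\sum1/(k\log k)=\infty$, there is $k_0\ge1/\chi$, bounded in terms of $\chi$, with
$$m_{k_0}\le\frac{\chi n}{k_0\log k_0}.$$
Thus $u\ge u_1:=\log(\chi^{-1}k_0\log k_0)$, where $\log(1/\chi)\le u_1\le3\log k_0$. It follows that $k_0ue^{-u}\le3\chi$, and that $u^3e^{-u}\to0$ as $\chi\to0$. A small enough $\chi$ makes (4.8) at most $\eta$. ∎

### 4.4. Conclusion

Every graph is covered by Lemma 4.1, 4.3, 4.4 or 4.6. Adding the corresponding inequalities, with Lemma 4.5 in the last case, gives
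$$\|f\|^2\le C\|f\|^2_{\mathcal E}+CR_*\,\mathcal D(f).\tag{4.9}$$
Lemma 2.1 proves the first claim of Theorem 3.1, with $\varrho:=q^{(1/2-\varepsilon/3)n}$.

Next, fix $v$ and consider the graphs in $\mathcal E\setminus\mathcal E^{\rm bal}$ that have $v$ on the larger side. The graph $G-v$ is connected, so it determines its two sides. Resample $v$ in the larger side, and let $\mathcal F_{G-v}$ be the family of subsets of the smaller side. Lemma 2.3 gives load at most $2q^{n/2-S}$ and output at most $q^{1-2S}w$.

Summing over $v$, we see that $\mathcal E\setminus\mathcal E^{\rm bal}$ is $(o(1),Cn^4q^{n/2-S})$-unstable. Insert this into (4.9) and apply Lemma 2.1 to obtain the second claim. ∎

## 5. Proof of Theorem 3.2

### 5.1. The Limit Network

Let $\vartheta\in[0,1]$, and regard (1.1) as the energy of an electrical network on $\mathbb Z^2$. The function $\mathbf 1_{\{i>j\}}$ has bounded energy, so $\kappa\le C$. The conductances grow geometrically along the half-lines $\{(i,-1):i\ge0\}$ and $\{(-1,j):j\ge0\}$. Joining these half-lines gives a path of bounded resistance, so $\kappa\ge c$.

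Let $Q_k:=\{-k,\dots,k\}^2$. Let $\kappa_K(\vartheta)\ge\kappa(\vartheta)$ be the minimal energy among functions that agree with $\mathbf 1_{\{i>j\}}$ outside $Q_{2K}$.

**Lemma 5.1.** *Let $K\ge2$, and let $\varphi:Q_{2K}\to[0,1]$ have energy $E$ on the edges inside $Q_{2K}$. Then for some $k\in(K,2K]$,*
$$\big(\varphi(k,-k)-\varphi(-k,k)\big)^2\,\kappa_K(\vartheta)\le(1+CK^{-1/2})E+Cq^{-K}.$$

*Proof.* Choose $k$ so that the edges inside the ring $Q_k\setminus Q_{k-1}$ carry energy at most $E/K$. Define $\psi:=\varphi$ on $Q_{k-1}$. Elsewhere, set $\psi(i,j):=\varphi(k,-k)$ if $i>j$, and $\psi(i,j):=\varphi(-k,k)$ otherwise. The edges with both ends outside $Q_{k-1}$ contribute at most $Cq^{-K}$ to the energy of $\psi$.

Let $z$ be a non-corner point on the right or bottom side of the ring, and let $c_z$ be the conductance of its edge into $Q_{k-1}$. Let $e_0,e_1,\dots$ be the ring edges leading from $z$ to $(k,-k)$. By (1.1), $c_{e_m}\ge q^mc_z$. Hence
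$$\sqrt{c_z}\,|\varphi(z)-\psi(z)|\le\sum_mq^{-m/2}\sqrt{c_{e_m}}\,|\nabla_{e_m}\varphi|.$$
The other two sides are symmetric. Young's convolution inequality gives $\sum_zc_z(\varphi(z)-\psi(z))^2\le CE/K$. So the energy of $\psi$ is at most $(\sqrt E+\sqrt{CE/K})^2+Cq^{-K}$. An affine rescaling of $\psi$ completes the proof. ∎

Apply the lemma to a $[0,1]$-valued near-minimizer for $\kappa(\vartheta)$. The half-line going right from $(k,-k)$ has resistance at most $Cq^{-k}$, so $\varphi(k,-k)\ge1-Cq^{-k/2}$. Likewise, $\varphi(-k,k)\le Cq^{-k/2}$. Therefore
$$\kappa_K(\vartheta)\le\kappa(\vartheta)+CK^{-1/2}.\tag{5.1}$$

### 5.2. Upper Bound

We use the notation (3.1) and divide all weights by $q^{xy}$. For $G\in\Omega_{\sigma,v}$, put $A:=N(v)\cap X$ and $B:=N(v)\cap Y$. The *level* of $G$ is $(a,b):=(|A|,|B|)$. Given $A$ and $B$, the pairs in $A\times B$ are absent, and the other pairs of $X\times Y$ are independent Bernoulli($p$) variables. The level $(a,b)$ therefore has weight
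$$W(a,b)=\binom xa\binom yb\lambda^{a+b}q^{-ab}.$$
For a function of the level, $\mathcal D$ is the energy of the following *level network*. The edge from $(a,b)$ to $(a-1,b)$ has conductance $(1-p)aW(a,b)$, and the edge to $(a,b-1)$ has conductance $(1-p)bW(a,b)$.

Write $\ell=\ell_0+\vartheta$ with $\ell_0:=\lfloor\ell\rfloor$, and $(a,b)=(\ell_0+i,\ell_0+j)$. We have
$$\binom xa\lambda^a\le\Big(\frac{2x}n\Big)^aq^{\ell a}\frac{\ell^a}{a!},$$
with asymptotic equality when $a=O(\log n)$. Moreover, $2x/n=1+O(S/n)$. By Stirling's formula, each of the two conductances at $(a,b)$ equals
$$(1+o(1))\,\mathcal C_*\,q^{-(i-\vartheta)(j-\vartheta)}\tag{5.2}$$
for bounded $i,j$. For all $i,j$, each is at most $Ce^{|i|+|j|}\mathcal C_*q^{-(i-\vartheta)(j-\vartheta)}$.

Use the minimizer for $\kappa_K(\vartheta)$, which takes values in $[0,1]$, as a test function of $(i,j)$. It equals $0$ on $\mathcal E_\sigma$ and $1$ on $\mathcal E_{\sigma^v}$. Outside a bounded set, its increments are supported next to the diagonal, where the last bound is summable. Thus $\mathcal C(x,y)\le(\kappa_K(\vartheta)+o(1))\mathcal C_*$. By (5.1),
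$$\mathcal C(x,y)\le(\kappa(\ell)+o(1))\,\mathcal C_*.\tag{5.3}$$

### 5.3. Lower Bound

Let $f:\Omega_{\sigma,v}\to[0,1]$ be the minimizer defining $\mathcal C(x,y)$, and let $\bar f(a,b)$ be its mean on a level. For an edge $e$ of the level network, with conductance $c_e$, let $D_e$ be the part of $\mathcal D(f)$ that comes from flips between its two levels. Let $D_{a,b}$ be the part that comes from flips within the level $(a,b)$. These parts sum to $\mathcal C(x,y)$.

**Lemma 5.2.** *If $e$ joins $(a,b)$ to $(a+1,b)$, then*
$$\sqrt{c_e}\,|\nabla_e\bar f|\le\sqrt{D_e}+\sqrt{2D_{a,b}/(b+1)}.$$
*The symmetric bound holds for vertical edges.*

*Proof.* On the level $(a,b)$, let $F$ count the vertices of $X\setminus A$ with no neighbor in $B$. Its mean is $\bar F=(x-a)q^{-b}$, and $c_e=p\bar FW(a,b)$.

Draw $G'$ from the level $(a+1,b)$, and delete a uniformly chosen edge from $v$ to $X$. The resulting graph $G$ has density $F/\bar F$ on the level $(a,b)$. Hence
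$$\nabla_e\bar f=\mathbb E[f(G')-f(G)]+\bar F^{-1}\,\mathrm{Cov}_{a,b}(f,F).$$
The square of the first term is at most $D_e/c_e$.

For the second term, fix $A$ and $B$. The flips within the level form a product chain. For its stationary version, and with $M\sim\mathrm{Bin}(b,p)$,
$$\int_0^\infty\mathrm{Cov}(F_0,F_t)\,dt=\bar F\int_0^\infty\big[(1-p+pe^{-t})^b-(1-p)^b\big]dt=\bar F\,\mathbb E\Big[\frac{\mathbf 1_{\{M\ge1\}}}M\Big]\le\frac{2\bar F}{p(b+1)}.$$
The spectral theorem and Cauchy–Schwarz bound $\mathrm{Cov}(f,F)^2$ by this integral times the Dirichlet form of $f$ for the product chain. The conditional mean of $F$ does not depend on $A,B$, so averaging over them gives
$$\frac{\mathrm{Cov}_{a,b}(f,F)^2}{\bar F^2}\le\frac{D_{a,b}}{W(a,b)}\cdot\frac2{p(b+1)\bar F}=\frac{2D_{a,b}}{(b+1)c_e}.\qquad∎$$

Lemma 5.2 has two consequences. First, by (5.3), the energy of $\bar f$ on the whole level network is at most $C\mathcal C_*$. Second, since $\ell_0\to\infty$, its energy on the box $(\ell_0,\ell_0)+Q_{2K}$ is at most $(1+o(1))\mathcal C(x,y)$ for fixed $K$.

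We now estimate $\bar f$ at the corners. Fix a large $k$. Go right from $(\ell_0+k,\ell_0-k)$ until $a=2\ell_0$, then down to $b=0$, and then right until $a=\lfloor px\rfloor$. The ratio of consecutive conductances is
$$\frac{\lambda(x-a)q^{-b}}a\ \text{ going right},\qquad\frac{(b-1)q^a}{\lambda(y-b+1)}\ \text{ going down}.$$
These ratios are at least $2$ on the first two legs. On the third leg they are at least $1$, and at least $2$ for the first $cn$ steps. At each turn, the ratio is at least $\frac13$. By (5.2), the path has resistance at most $Cq^{-k}/\mathcal C_*$.

On the level $(\lfloor px\rfloor,0)$, the graph is $G(X,Y\cup\{v\},p)$ conditioned on an event of probability at least $1/n$. It therefore lies in $\mathcal E_{\sigma^v}$ with probability $1-o(1)$. Consequently
$$\bar f(\ell_0+k,\ell_0-k)\ge1-Cq^{-k/2}-o(1).$$
Symmetrically, $\bar f(\ell_0-k,\ell_0+k)\le Cq^{-k/2}+o(1)$.

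Apply Lemma 5.1 to $\bar f(\ell_0+\cdot\,,\ell_0+\cdot)$ and use (5.2). This gives $\mathcal C(x,y)/\mathcal C_*\ge\kappa(\ell)-CK^{-1/2}-o(1)$. Letting $K\to\infty$ and recalling (5.3) proves Theorem 3.2. ∎

## 6. Proof of Theorem 3.3

Throughout this section, $\sigma\in\mathfrak S$ and
$$\Gamma:=q^{-n/2}e^{n^{1/3}}.$$
By Theorem 3.2, $\sum_{\sigma'}r(\sigma,\sigma')\le\Gamma$.

### 6.1. Local Mixing

**Lemma 6.1.** *If $G_0\in\mathcal E_\sigma$, then with probability at least $1-e^{-cn}$ no defect appears before time $e^{cn}$. If $G_0-v$ is rigid, the same holds for the defects that do not contain $v$.*

*Proof.* We prove the second statement. The first follows by omitting all references to $v$. Fix vertices $i,i'\ne v$ on one side and an integer $k\ge0$. For $j\ne v$ on the other side, define an event as follows.

- If $k=0$, require that $j$ is initially a common neighbor of $i$ and $i'$, and that neither $ij$ nor $i'j$ rings in $[0,1]$.
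- If $k\ge1$, require that each of $vj$, $ij$ and $i'j$ rings exactly once in $[k-1,k+1]$. The ring of $vj$ must be a deletion before time $k-\frac12$. The other two must be additions in $[k-\frac12,k]$.

These events are independent over $j$, and at least $cn$ of them have probability at least $c$. By a union bound, with probability at least $1-e^{-cn}$ one of them occurs for every $i,i'$ and every $k\le e^{cn}$.

As long as all defects contain $v$, only $v$ can block the addition of $ij$ or $i'j$. So the event makes $j$ a common neighbor of $i$ and $i'$ during $[k,k+1]$. Hence no pair $ii'$ can be the first defect that avoids $v$. ∎

Let $\mathcal W_\sigma$ be the set of graphs in $\Omega$ with fewer than $S$ defects, and let $\partial_\sigma$ be the set with exactly $S$ defects. Call $G\in\partial_\sigma$ *regular* if $G-v$ is rigid for some $v$. This vertex is then unique.

The set $\mathcal W_\sigma$ meets no well other than $\mathcal E_\sigma$. Indeed, if $\sigma'\ne\sigma$, then $\sigma$ separates two vertices that lie on the same side of $\sigma'$. In a graph of $\mathcal E_{\sigma'}$, each of their common neighbors produces a defect.

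**Lemma 6.2.** *With $w_\sigma:=w(\Omega_\sigma)$, we have*
$$w(\mathcal W_\sigma\setminus\mathcal E_\sigma)\le e^{-cn}w_\sigma,\qquad w(\partial_\sigma)\le q^{-n/2}e^{CS\log n}w_\sigma.$$
*The irregular graphs in $\partial_\sigma$ have total weight at most $q^{-n/2}e^{-cn}w_\sigma$.*

*Proof.* Write $\sigma=\{X,Y\}$. The graphs with defect set $F$ have weight
$$w_\sigma\,\lambda^{|F|}\,\mathbb P[F\cup G(X,Y,p)\text{ is triangle-free}],$$
and $\sum_{|F|\le S}\lambda^{|F|}\le e^{CS\log n}$. If $F$ contains $j$ disjoint edges on one side, the probability is at most $(1-p^2)^{jn/3}$. The case $j=1$ gives the first bound.

Now let $|F|=S$. If $F$ has maximum degree below $\sqrt S$, we can take $j\ge\sqrt S/4$, and the contribution is negligible. Otherwise some vertex $v$, say in $X$, has $k\ge\sqrt S$ neighbors in $F$.

Expose the cross pairs that do not contain $v$. Let $M\sim\mathrm{Bin}(|Y|,q^{-k})$ count the vertices of $Y$ adjacent to none of these $k$ neighbors. Only these $M$ vertices of $Y$ can be joined to $v$. So the conditional probability of being triangle-free is at most $q^{M-|Y|}$. We have $|Y|\ge n/2-2S$ and
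$$\mathbb Eq^{2M}\le(1+q^{2-k})^n\le2,$$
which gives the second bound.

If the graph is irregular, then two vertices on one side, both different from $v$, have fewer than $p^2n/4$ common neighbors in the exposed graph. This includes the case of a defect avoiding $v$, whose endpoints have no common neighbor. This event has probability at most $e^{-cn}$, and Cauchy–Schwarz gives the third bound. ∎

**Lemma 6.3.** *For $G\in\mathcal E_\sigma$ and $t\ge n$,*
$$\mathbb P_G[\mathcal H_{\Omega\setminus\mathcal W_\sigma}\le t]+d_{\rm TV}(P_t(G,\cdot),\mu_\sigma)\le e^{-cn}+t\Gamma.$$

*Proof.* Outside an event of probability $e^{-cn}$, every clock rings before time $n$, and by Lemma 6.1 the chain agrees until then with the product chain on $\Omega_\sigma$. By Lemma 6.2, the law at time $n$ is thus within $e^{-cn}$ of both $\mu_\sigma$ and $\mu(\cdot\mid\mathcal W_\sigma)$. The last measure is stationary for the chain restricted to $\mathcal W_\sigma$. In that stationary chain, suppressed jumps occur at mean rate at most $Sw(\partial_\sigma)/w_\sigma\le\Gamma/2$. ∎

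### 6.2. Transitions Between Wells

Let $\mathfrak h_{\sigma'}(G)$ be the probability that the chain started at $G$ first enters $\mathcal E$ in $\mathcal E_{\sigma'}$. Let $\mathfrak h^v(G)$ be the probability that the chain restricted to $\Omega_{\sigma,v}$ reaches $\mathcal E_{\sigma^v}$ before $\mathcal E_\sigma$. Thus $\mathfrak h^v$ is the minimizer defining $\mathcal C(x,y)$.

**Lemma 6.4.** *If $G\in\Omega_{\sigma,v}$ and $G-v$ is rigid, then*
$$|\mathfrak h_{\sigma^v}(G)-\mathfrak h^v(G)|+\sum_{\sigma'\ne\sigma,\sigma^v}\mathfrak h_{\sigma'}(G)\le e^{-cn}.$$

*Proof.* We work on $\Omega_{\sigma,v}$, with $A,B$ as in Section 5.2. Let $f$ vanish on $\mathcal E_\sigma\cup\mathcal E_{\sigma^v}$. The product chain on $\Omega_\sigma$ has spectral gap one, and $f$ vanishes on at least half of its mass. Hence $\|f\|^2_{\Omega_\sigma}\le2\mathcal D(f)$. The same holds for $\sigma^v$.

From a graph with $|A|\le\sqrt n$, delete the edges between $v$ and $A$. This move ends in $\Omega_\sigma$, and both its load and its output density are at most $e^{h(\sqrt n)}$. The case $|B|\le\sqrt n$ is symmetric.

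If $|A|,|B|>\sqrt n$, delete $vi$ for $i=\min A$. Then add each edge from $i$ to $B$ independently with probability $p$. Summed over $i$, this move has load at most $Cn$ and output at most $n\lambda q^{-\sqrt n}w$.

Lemma 2.2 now gives $\|f\|^2\le e^{C\sqrt n\log n}\mathcal D(f)$. By Lemma 2.1, the restricted chain reaches $\mathcal E_\sigma\cup\mathcal E_{\sigma^v}$ before time $e^{n^{2/3}}$, except with probability $e^{-n^2}$. By Lemma 6.1, it agrees with the unrestricted chain until then, except with probability $e^{-cn}$. Finally, $\Omega_{\sigma,v}$ meets no other well, because a graph in a well stays connected when $v$ is removed. ∎

For $\sigma'\ne\sigma$, define the mean transition rate
$$\mathfrak r(\sigma,\sigma'):=\sum_{G\in\mathcal E_\sigma}\mu_\sigma(G)\,\mathcal L\mathfrak h_{\sigma'}(G).$$

**Lemma 6.5.** *We have $\sum_{\sigma'\ne\sigma}|\mathfrak r(\sigma,\sigma')-r(\sigma,\sigma')|\le q^{-n/2}e^{-cn}$.*

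*Proof.* The function $\mathfrak h_{\sigma'}$ is harmonic on $\mathcal W_\sigma\setminus\mathcal E_\sigma$. Summing $w\mathcal L\mathfrak h_{\sigma'}$ over $\mathcal W_\sigma$ and using reversibility gives
$$w(\mathcal E_\sigma)\,\mathfrak r(\sigma,\sigma')=(1-p)\sum_{G\in\partial_\sigma}\ \sum_{e\text{ defect of }G}w(G)\big[\mathfrak h_{\sigma'}(G)-\mathfrak h_{\sigma'}(G-e)\big].$$
The same computation for the restricted chain gives
$$w_\sigma\,r(\sigma,\sigma^v)=q^{xy}\mathcal C(x,y)=(1-p)\sum_{G\in\partial_\sigma\cap\Omega_{\sigma,v}}\ \sum_{e\text{ defect of }G}w(G)\big[\mathfrak h^v(G)-\mathfrak h^v(G-e)\big].$$
Each $G\in\partial_\sigma$ lies in at most one $\Omega_{\sigma,v}$. If $G$ is regular, Lemma 6.4 applies to both $G$ and $G-e$. If $G$ is irregular, its total contribution is $O(Sw(G))$. The claim follows from Lemma 6.2, which also gives $w(\mathcal E_\sigma)=(1-O(e^{-cn}))w_\sigma$. ∎

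### 6.3. Coupling with the Reduced Chain

Put $t_*:=q^{n/2}e^{-\sqrt n}$ and $\beta:=t_*\Gamma=e^{-\sqrt n+n^{1/3}}$. Note that $\varrho\Gamma\le e^{-cn}$.

**Lemma 6.6.** *Let $s(\sigma)\le2S-1$ and $G\in\mathcal E_\sigma$. The chains started at $G$ and at $\sigma$ can be coupled so that $G_{t_*}\in\mathcal E_{\mathfrak X_{t_*}}$ with probability $1-O(n\beta^2)$.*

*Proof.* By Lemma 6.3 at time $n$, we may replace the initial state by $\mu_\sigma$, at a cost of $e^{-cn}$. Let $\mathcal H:=\mathcal H_{\mathcal E\setminus\mathcal E_\sigma}$, and let $\zeta$ be the time of the last exit from $\mathcal E_\sigma$ before $\mathcal H$. By the Markov property and reversibility,
$$\mathbb P[\zeta\in dt,\ G_{\mathcal H}\in\mathcal E_{\sigma'}]=\sum_{G'\in\mathcal E_\sigma}\mu_\sigma(G')\,\mathbb P_{G'}[G_t\in\mathcal E_\sigma,\ \mathcal H>t]\,\mathcal L\mathfrak h_{\sigma'}(G')\,dt.$$
This density is at most $\mathfrak r(\sigma,\sigma')$. By Lemma 6.3, it is at least $(1-O(\beta))\mathfrak r(\sigma,\sigma')$ for $t\in[n,t_*]$.

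By Theorem 3.1, outside an event of probability $e^{-cn}$, the chain visits $\mathcal E$ in every subinterval of $[0,t_*]$ of length $2\varrho$. In that case, $\zeta\le t_*-3\varrho$ implies $\mathcal H\le t_*-\varrho$. Lemma 6.5, together with Lemma 6.3 applied at time $\mathcal H$, gives
$$\mathbb P[G_{t_*}\in\mathcal E_{\sigma^v}]\ge t_*\,r(\sigma,\sigma^v)-O(\beta^2).$$

Next, $\mathbb P[\mathcal H\le t_*]\le\mathbb P[\zeta\le t_*]\le t_*\sum_{\sigma'\ne\sigma}\mathfrak r(\sigma,\sigma')$. If $\mathcal H>t_*$, then outside the exceptional event above, the chain visits $\mathcal E_\sigma$ during $[t_*-3\varrho,t_*-\varrho]$. Lemma 6.3, applied at the first such visit, gives
$$\mathbb P[G_{t_*}\in\mathcal E_\sigma]\ge1-t_*\sum_vr(\sigma,\sigma^v)-e^{-cn}.$$
These $n+1$ lower bounds sum to $1-O(n\beta^2)$. Each is within $O(\beta^2)$ of the corresponding transition probability of $\mathfrak X$. ∎

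*Proof of Theorem 3.3.* Write $t=kt_*+t'$ with $t'\in[n,n+t_*)$, so that $k\le e^{\sqrt n}$. The process $s(\mathfrak X_t)$ is itself a Markov chain, and it starts at $s(\sigma)\le S$. At any fixed time, it exceeds $2S-1$ with probability at most
$$\frac{\pi_n(s>2S-1)}{\pi_n(s=s(\sigma))}\le q^{-S^2}.$$
Applying Lemma 6.6 $k$ times therefore produces a total error $O(k(n\beta^2+q^{-S^2}))=o(1)$.

During the remaining time $t'$, the reduced chain jumps with probability $O(\beta)$. By Lemma 6.3, the law of the graph comes within $O(\beta)$ of the equilibrium measure of its well. ∎

## 7. Proof of Theorem 3.4

Follow one side $X_t$ of the bipartition $\mathfrak X_t$. This is a Markov chain on subsets of $V$. Its stationary law $\hat\pi$ is invariant under complementation and projects to $\pi_n$.

### 7.1. The Number of Jumps

The signed imbalance $s_t:=|X_t|-n/2$ is a birth-and-death chain on $[-2S,2S]\cap(\mathbb Z+n/2)$. By Theorem 3.2, its downward and upward rates are, uniformly,
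$$(1+o(1))\rho_0q^{s}\quad\text{and}\quad(1+o(1))\rho_0q^{-s},\qquad\text{where }\rho_0:=\tfrac n2\,\kappa(\ell)\,\mathcal C_*\,q^{-n/2}.$$
Its stationary law is proportional to $\binom n{n/2+s}q^{-s^2}$. Completing the square gives
$$\rho\simeq2\rho_0\,q^{1/4}\,\Theta_{n-1}/\Theta_n,$$
which is equivalent to (1.2).

Measure time in units of $1/\rho$. The holding rates are bounded below, and on any bounded set the transition rates are of order one. Outside a bounded set, each jump moves toward $0$ with probability at least $\frac23$. These bounds are uniform in $n$. Comparison with a biased random walk gives three facts.

- From $|s_0|\le S$, the chain reaches the central state ($0$ or $\frac12$) after $O(S)$ jumps and time $O(S)$, in expectation.
- The number of jumps and the duration of an excursion from the central state have bounded second moments.
- The chain meets an independent stationary copy in expected time $O(S)$.

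At the time $t$ in the theorem, the law of $s_t$ is therefore within $o(1)$ of stationarity. By Chebyshev's inequality for the excursions, the number $N$ of jumps up to time $t$ is $\rho t+O(\sqrt{\rho t}+S)$ in probability. In particular,
$$N=\tfrac n4\,(\log n+\omega+o(1))\quad\text{in probability.}\tag{7.1}$$

### 7.2. The Limit Profile

Condition on the trajectory of sizes. At each jump, the moving vertex is uniform on the side that it leaves. Let $g$ be the conditional density of $X_t$ with respect to the uniform measure on sets of its size.

We use the standard decomposition of functions on the $m$-element subsets of $V$; see [DS, F]. Let $\mathcal V_j$ be the span of the functions
$$f(X)=\prod_{i=1}^j\big(\mathbf 1_{\{a_i\in X\}}-\mathbf 1_{\{b_i\in X\}}\big),\qquad a_1,b_1,\dots,a_j,b_j\text{ distinct}.\tag{7.2}$$
The spaces $\mathcal V_j$ with $0\le j\le\min(m,n-m)$ form an orthogonal decomposition of $L^2$, and $\dim\mathcal V_j=\binom nj-\binom n{j-1}$. The sum $\mathcal V_0\oplus\dots\oplus\mathcal V_j$ consists of the polynomials of degree at most $j$ in the indicators. Write $g=\sum_jg_j$ accordingly.

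*The norm of $g_j$.* Removing a uniform element from an $m$-element set multiplies the mean of (7.2) by $1-j/m$. Adding a uniform element to an $(m-1)$-element set multiplies it by $1-j/(n-m+1)$. The two kernels are adjoint, so each multiplies norms on $\mathcal V_j$ by
$$\sqrt{\Big(1-\frac jm\Big)\Big(1-\frac j{n-m+1}\Big)}\le e^{-2j/(n+1)}.$$
By transitivity, the $j$-th component of the initial density has squared norm $\dim\mathcal V_j$. Every size along the trajectory is $n/2+O(S)$. With $\theta=e^{-\omega/2}$, (7.1) therefore gives, with probability $1-o(1)$,
$$\|g_j\|_2\le\frac{(2\theta)^j}{\sqrt{j!}}\ \text{ for all }j,\qquad\|g_j\|_2=\frac{\theta^j}{\sqrt{j!}}+o(1)\ \text{ for fixed }j.\tag{7.3}$$

*The shape of $g_j$.* Define the normalized overlap
$$z(X):=\frac4{\sqrt n}\Big(|X\cap X_0|-\frac{|X||X_0|}n\Big).$$
The function $g_j$ has degree at most $j$ and is invariant under the permutations that preserve $X_0$. Hence it is a polynomial in $z$ of degree at most $j$, orthogonal to those of lower degree. Thus $g_j=\pm\|g_j\|_2\,p_j(z)$, where $p_j$ is the $j$-th orthonormal polynomial with positive leading coefficient.

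To determine the sign for fixed $j$, take $a_i\in X_0$ and $b_i\notin X_0$ in (7.2). Then $\langle g_j,f\rangle=\mathbb Ef(X_t)>0$. Also $\langle p_j(z),f\rangle>0$, since it is a positive multiple of the $j$-th finite difference of $p_j$. So the sign is positive.

*Passing to the limit.* Under the uniform measure, $z$ is a normalized hypergeometric variable. It converges in law to $\xi$, and all its exponential moments are bounded in $n$. Hence the coefficients of $p_j$ converge to those of $\mathrm{He}_j/\sqrt{j!}$, where $\mathrm{He}_j$ is the monic Hermite polynomial. Recall that
$$\sum_j\frac{\theta^j}{j!}\,\mathrm{He}_j(z)=e^{\theta z-\theta^2/2}.$$
Truncating both expansions at a large fixed degree and using (7.3), we obtain $\|g-e^{\theta z-\theta^2/2}\|_2\to0$ in probability.

Now average over the trajectories of sizes. Since $s_t$ is asymptotically stationary, the density of $X_t$ with respect to $\hat\pi$ differs from $e^{\theta z-\theta^2/2}$ by $o(1)$ in $L^1(\hat\pi)$.

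Finally, passing to the unordered bipartition averages this density over $X$ and $V\setminus X$. Since $z(V\setminus X)=-z(X)$, the density of $\mathfrak X_t$ with respect to $\pi_n$ is $e^{-\theta^2/2}\cosh(\theta z)+o(1)$ in $L^1$. Its total variation distance from $\pi_n$ therefore converges to $\Psi(\omega)$. ∎
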